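\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the theorem on metastable distributions of Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the Freidlin--Koralov theorem on metastable distributions of finite Markov chains whose rates depend on a small parameter. A short random delay of the observation time does not affect the limit, and it reduces the problem to a balance of probability fluxes. This also yields a closed formula for the metastable distributions.
\end{abstract}

{2020 Mathematics Subject Classification Numbers: 60J27, 60J10, 60J28.}

\section{Introduction.} \label{intro}

Let $X^\varepsilon_t$ be a continuous-time Markov chain on $S=\{1,\dots,N\}$ with transition rates $q_{ij}(\varepsilon)>0$, $i\neq j$, that depend on a parameter $\varepsilon>0$. The family is called {\it completely asymptotically regular} if every finite product of ratios of rates has a limit:
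\begin{equation} \label{care}
\lim_{\varepsilon\downarrow 0}\frac{q_{i_1j_1}(\varepsilon)\cdots q_{i_aj_a}(\varepsilon)}{q_{k_1l_1}(\varepsilon)\cdots q_{k_al_a}(\varepsilon)}\in[0,\infty].
\end{equation}
To such a family Freidlin and Koralov \cite{FK} attach a hierarchy of clusters of states, which generalizes the hierarchy of cycles of \cite{FW}. Each cluster has its own time scale. Their main result \cite[Theorem 4.2]{FK} says that if $t(\varepsilon)$ is much smaller or much larger than each of these scales, then the law of $X^\varepsilon_{t(\varepsilon)}$ converges for every initial state. The limits are the metastable distributions.

The proof in \cite{FK} rests on large deviation bounds for occupation times. These are carried from one rank of the hierarchy to the next by comparing a non-Markov lumped process with a Markov chain. Koralov and Mohammed Imtiyas \cite{KM} extended the theorem to semi-Markov processes, again by an induction over the processes of successive ranks.

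Another approach uses trace processes and capacities. It is due to Beltr\'an and Landim \cite{BL} and Landim and Xu \cite{LX}, in whose work condition (\ref{care}) already appears. Building on it and on \cite{LLM}, Bertini, Gabrielli and Landim \cite{BGL} found the limits of the transition probabilities both between the critical time scales and at these scales. Related recursive reductions are given in \cite{RW}, \cite{BLR} and, for the invariant measure, in \cite{AGP}.

The proof given here uses only the Kolmogorov equation and the classical convergence theorem for a single finite Markov chain. We stop the chain at time $t(\varepsilon)$ plus a relatively short exponential time. A compactness argument shows that this delay does not change the limit. After the delay, the final distribution and the expected occupation measure satisfy the same linear inequality. This inequality determines both measures, up to a factor, on every cluster that has had time to mix. The masses of these clusters are then found from one linear system with an invertible limiting matrix. No concentration bounds, exit time estimates or convergence theorems for auxiliary processes are needed.

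The hierarchy is that of \cite{FK}. Lemma~\ref{class} below extends \cite[Lemma 3.1]{FK} from an equation to an inequality, and Section~\ref{car} is a condensed form of the argument in \cite[Section 5]{FK}. Both are proved in full. Exponential times, or equivalently resolvents, are a known tool in metastability \cite{LMS}, and discounted occupation measures of regular families are studied in \cite{JO}. Lemma~\ref{shift} is in the spirit of the zero--two law \cite{OS}. It could also be derived from the deeper steepest increase property of phase-type densities \cite{Y}, which we do not use.

Section~\ref{hie} recalls the hierarchy, and Section~\ref{lem} contains three lemmas. The theorem is stated and proved in Section~\ref{main}. Section~\ref{car} checks that the hierarchy is well defined. Section~\ref{gene}, which is not needed for the proof, recovers the recursive formulas of \cite{FK} and treats discrete time and the critical time scales.

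We usually omit $\varepsilon$ from the notation, and asymptotic relations refer to $\varepsilon\downarrow0$. We write $a\ll b$ if $a/b\to0$ and $a\sim b$ if $a/b\to1$. Measures on $S$ are row vectors. The generator of $X^\varepsilon_t$, i.e., the matrix with off-diagonal entries $q_{ij}$ and zero row sums, is denoted by $G$.

\section{Hierarchy of Markov chains.} \label{hie}

\subsection{Reduced chain and skeleton chain.}

Suppose that $S$ is partitioned into at least two sets, and that each set $C$ of the partition carries an $\varepsilon$-dependent probability measure $M_C$. For $D\subseteq S$, put
\begin{equation} \label{defQ}
Q(C,D)=\sum_{x\in C}\sum_{y\in D\setminus C}M_C(x)q_{xy},\qquad T(C)=\frac{1}{Q(C,S)},
\end{equation}
\begin{equation} \label{defP}
P(C,D)=\lim_{\varepsilon\downarrow0}T(C)Q(C,D).
\end{equation}
If these limits exist, $P(C,\cdot)$ is a probability measure concentrated on $S\setminus C$. The sets of the partition are the states of two chains: the {\it reduced chain}, with rates $Q(C,C')$, and the {\it skeleton chain}, with transition probabilities $P(C,C')$.

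\subsection{Construction of the hierarchy.}

The partition of rank zero consists of the singletons, with their unit masses. To pass from rank $r$ to rank $r+1$, merge the members of each ergodic (closed irreducible) class $\mathcal A$ of the skeleton chain into one set $C$. We call them the {\it children} of $C$, and call $C$ their {\it parent}. Let $\mu_C$ be the invariant distribution of the chain on $\mathcal A$ with rates $Q(A,A')$, and put
\begin{equation} \label{defM}
M_C(x)=\mu_C(A)M_A(x),\qquad x\in A\in\mathcal A.
\end{equation}
The transient states of the skeleton chain pass to rank $r+1$ unchanged, together with their measures.

Since $P(A,A)=0$, an ergodic class has at least two members. Hence the construction ends with the partition $\{S\}$, and we set $T(S)=\infty$. The sets occurring in these partitions are the {\it clusters}. They form a tree under inclusion.

By (\ref{defM}) and induction, $Q(C,C')$ and $T(C)$ for clusters of rank $r$ are exactly the transition rates $Q^r_{kl}(\varepsilon)$ and the inverse transition rates $T^r(k,\varepsilon)$ of \cite{FK}. The next lemma is proved in Section~\ref{car}. It is the only place where (\ref{care}) is used.

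\begin{lemma} \label{reg}
For a completely asymptotically regular family, the limits (\ref{defP}) exist at each step of the construction, and $\bar M_C=\lim_{\varepsilon\downarrow0}M_C$ exists for each cluster $C$.
\end{lemma}

\section{Three lemmas on families of Markov chains.} \label{lem}

The first lemma says that if, within an ergodic class, the inflow to each member does not essentially exceed its outflow, then the class is in equilibrium.

\begin{lemma} \label{class}
Let $\mathcal A$ be the set of children of a cluster $C$, and let $\lambda$ be the invariant distribution of the skeleton chain on $\mathcal A$. Suppose that positive $\varepsilon$-dependent numbers $a(A)$ satisfy
\begin{equation} \label{exc}
\sum_{A'\in\mathcal A}a(A')Q(A',A)\le(1+o(1))\frac{a(A)}{T(A)},\qquad A\in\mathcal A.
\end{equation}
Then
\begin{equation} \label{equi}
\frac{a(A)}{\sum_{A'}a(A')}\sim\frac{\lambda(A)T(A)}{\sum_{A'}\lambda(A')T(A')}\sim\mu_C(A),\qquad A\in\mathcal A.
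\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be the probability vector on $\mathcal A$ proportional to $a(A)/T(A)$. By (\ref{exc}) and (\ref{defP}), each limit point $\bar w$ of $w$ satisfies $\sum_{A'}\bar w(A')P(A',A)\le\bar w(A)$. Both sides sum to one over $A\in\mathcal A$, so equality holds and $\bar w=\lambda$. Thus $w\to\lambda$. As $\lambda$ is strictly positive, the first equivalence follows.

For $a=\mu_C$, the left side of (\ref{exc}) equals $\mu_C(A)Q(A,C)\le\mu_C(A)/T(A)$. So the first equivalence applies to $\mu_C$, which gives the second.
\end{proof}

For a positive measure $g$ on $S$, define the {\it flux}
\[
F(C,D)=\sum_{x\in C}\sum_{y\in D\setminus C}g(x)q_{xy},\qquad\text{so that}\qquad (gG)(C)=F(S\setminus C,C)-F(C,S).
\]

\begin{lemma} \label{shape}
Let $s=s(\varepsilon)>0$, and let $g$ be an $\varepsilon$-dependent strictly positive measure on $S$ such that $gG\le g/s$ entrywise. Let $C$ be a cluster such that $T(A)\ll s$ for all clusters $A\subsetneq C$. Then
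\begin{equation} \label{sh}
g(x)\sim g(C)M_C(x),\qquad x\in C.
\end{equation}
Consequently, if $C\neq S$,
\begin{equation} \label{fl}
F(C,D)=(1+o(1))\,g(C)Q(C,D),\qquad D\subseteq S.
\end{equation}
\end{lemma}

\begin{proof}
Relation (\ref{fl}) follows from (\ref{sh}) and (\ref{defQ}), since all the summands are positive. Relation (\ref{sh}) is trivial for a singleton. Assume inductively that it holds for each member of the set $\mathcal A$ of children of $C$. For $A\in\mathcal A$,
\[
\sum_{A'\in\mathcal A}F(A',A)\le F(S\setminus A,A)\le F(A,S)+\frac{g(A)}{s}.
\]
Using (\ref{fl}) for the children and $T(A)\ll s$, we obtain (\ref{exc}) with $a(A)=g(A)$. Hence $g(A)\sim g(C)\mu_C(A)$, and $g(x)\sim g(A)M_A(x)\sim g(C)M_C(x)$ for $x\in A$.
\end{proof}

The last lemma holds for an arbitrary family of generators on $S$.

\begin{lemma} \label{shift}
If $0\le h(\varepsilon)\ll t(\varepsilon)$, then $e^{(t+h)G}-e^{tG}\to0$.
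\end{lemma}

\begin{proof}
Every sequence $\varepsilon\downarrow0$ has a subsequence along which $e^{hG/N!}$ converges to a stochastic matrix $U$. Then $e^{hG}\to V=U^{N!}$. The period of each ergodic class of $U$ divides $N!$, so $V^n$ converges as $n\to\infty$.

Let $\|\cdot\|$ be the maximal absolute row sum. Multiplication by a stochastic matrix does not increase it. For fixed $n$ we eventually have $nh\le t$, and therefore, along the subsequence,
\[
\|e^{(t+h)G}-e^{tG}\|\le\|e^{(n+1)hG}-e^{nhG}\|\to\|V^{n+1}-V^n\|.
\]
The right side is arbitrarily small for large $n$.
\end{proof}

\section{Metastable distributions.} \label{main}

\subsection{Formulation of the result.}

Fix a time scale $t=t(\varepsilon)>0$. Call a cluster $C$ {\it fast} if $T(C)\ll t$, and {\it slow} otherwise. Consider the clusters all of whose proper subclusters are fast, and call the maximal ones {\it blocks}. Singletons have no proper subclusters, so the blocks form a partition of $S$. A block itself may be fast or slow. Let $B(i)$ be the block containing $i$.

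Let $Z_n$ be the Markov chain on the blocks that jumps from a fast block $B$ to $B'$ with probability $P(B,B')$, and stops as soon as it is in a slow block. It does not depend on $\varepsilon$. Let $H(B,B')$ be the probability that $Z_n$, started at $B$, stops at $B'$. In particular, $H(B,B')=0$ if $B'$ is fast.

\begin{theorem} \label{mainthe}
Let $X^\varepsilon_t$ be completely asymptotically regular. Suppose that every cluster $C\neq S$ satisfies either $T(C)\ll t(\varepsilon)$ or $t(\varepsilon)\ll T(C)$. Then, for all $i,j\in S$,
\begin{equation} \label{nu}
\lim_{\varepsilon\downarrow0}\mathrm P_i(X^\varepsilon_{t(\varepsilon)}=j)=\nu(i,j):=H(B(i),B(j))\,\bar M_{B(j)}(j).
\end{equation}
In particular, each $\nu(i,\cdot)$ is a probability measure.
\end{theorem}

We need one property of the chain on the blocks.

\begin{lemma} \label{stop}
The chain $Z_n$ stops with probability one.
\end{lemma}

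\begin{proof}
Call a fast block {\it bad} if no slow block is accessible from it. It suffices to show that there are no bad blocks. If there are, choose one whose parent $C$ has the fewest elements. Since $C$ strictly contains a block, each child of $C$ is a union of blocks.

Let $A,A'$ be children of $C$ such that $A$ is a bad block and $P(A,A')>0$. Then $P(A,B)>0$ for some block $B\subseteq A'$, and this block is bad. If $B\neq A'$, the parent of $B$ lies in $A'$, contrary to the choice of $C$. So $A'$ is a bad block too. The children of $C$ form an ergodic class, and hence all of them are fast blocks. But then all proper subclusters of $C$ are fast, which contradicts the maximality of blocks.
\end{proof}

\subsection{Proof of the main result.}

Fix $i\in S$, and let $p_u=\delta_ie^{uG}$ be the law of $X^\varepsilon_u$. Since there are finitely many clusters, we can choose $s=s(\varepsilon)>0$ such that $s\ll t$ and $T(C)\ll s$ for all fast $C$. Put
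\[
m=\int_0^\infty e^{-v}p_{t+vs}\,dv,\qquad g=\int_0^tp_u\,du+sm.
\]
These are the final distribution and the expected occupation measure of the chain run for time $t$ plus an independent exponential time of mean $s$. Both are strictly positive, and $g(S)=t+s$. Integrating the Kolmogorov equation $dp_u/du=p_uG$, we get
\begin{equation} \label{kol}
s\,mG=m-p_t,\qquad gG=m-\delta_i.
\end{equation}
Thus $mG\le m/s$ and $gG\le m\le g/s$, so Lemma~\ref{shape} applies to both $m$ and $g$ on every block.

By Lemma~\ref{shift} and dominated convergence, $m-p_t\to0$. Hence, by (\ref{sh}) for $m$,
\begin{equation} \label{red}
p_t(j)=m(B(j))\,\bar M_{B(j)}(j)+o(1).
\end{equation}
It remains to show that $m(B)\to H(B(i),B)$ for each block $B$. This is trivial if $S$ is a block, so assume that it is not.

Let $F$ be the flux of $g$, and put $w(B)=m(B)+F(B,S)$. Summing the second identity in (\ref{kol}) over a block $B$ gives
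\begin{equation} \label{bal}
w(B)=\delta_i(B)+\sum_{B'}F(B',B),
\end{equation}
where $B'$ runs over the blocks. By (\ref{fl}) and (\ref{defP}),
\begin{equation} \label{fl2}
F(B,D)=\frac{g(B)}{T(B)}\,\bigl(P(B,D)+o(1)\bigr).
\end{equation}
There are two cases.

(a) If $B$ is slow, then $g(B)\le t+s\ll T(B)$. So $F(B,D)\to0$ and $w(B)=m(B)+o(1)$.

(b) If $B$ is fast, then $m(B)\le g(B)/s\ll g(B)/T(B)$. So $w(B)\sim g(B)/T(B)$, which gives $m(B)\ll w(B)$ and $F(B,D)=w(B)(P(B,D)+o(1))$.

Let $K$ be the matrix with $K(B,B')=P(B,B')$ for fast $B$ and $K(B,B')=0$ for slow $B$. By (a) and (b), the system (\ref{bal}) reads
\[
w\,(I-K+o(1))=\delta_{B(i)}+o(1).
\]
Lemma~\ref{stop} says that $K^n\to0$ as $n\to\infty$. Hence $I-K$ is invertible, and
\[
w(B)\to\sum_{n\ge0}K^n(B(i),B)<\infty.
\]
For slow $B$ this sum is $H(B(i),B)$, so $m(B)\to H(B(i),B)$ by (a). For fast $B$ we get $m(B)\to0=H(B(i),B)$ by (b). \qed

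\section{Complete asymptotic regularity.} \label{car}

\begin{proof}[Proof of Lemma~\ref{reg}]
For $d\in\mathbb Z$, let $\mathcal M_d$ consist of the positive functions $f(\varepsilon)$ such that
\[
f\sim c\prod_{i\neq j}q_{ij}^{\,n_{ij}}\qquad\text{for some } c>0 \text{ and } n_{ij}\in\mathbb Z \text{ with } \sum n_{ij}=d.
\]
The index $d$ adds under multiplication and subtracts under division. By (\ref{care}), each function in $\mathcal M_0$ has a limit in $[0,\infty]$. It follows that $\mathcal M_d$ is closed under addition. Indeed, if $f_1,f_2\in\mathcal M_d$ and $b=\lim f_2/f_1$, then $f_1+f_2\sim(1+b)f_1$ for finite $b$, and $f_1+f_2\sim f_2$ otherwise.

Suppose that the partition of rank $r$ has been constructed, and that $M_C(x)\in\mathcal M_0$ for each of its sets $C$ and each $x\in C$. This is true for $r=0$. Then the limits $\bar M_C$ exist. If the partition is not $\{S\}$, then $T(C)\in\mathcal M_{-1}$, and $Q(C,D)$ either vanishes identically or belongs to $\mathcal M_1$. So the limits (\ref{defP}) exist, and the partition of rank $r+1$ is defined. Lemma~\ref{class} uses only these limits, so it applies to each new cluster $C$, and (\ref{equi}) gives $\mu_C(A)\in\mathcal M_0$. By (\ref{defM}), $M_C(x)\in\mathcal M_0$, which completes the induction.
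\end{proof}

\section{Remarks and generalizations.} \label{gene}

{\bf (A)} Formula (\ref{nu}) contains the recursive description of $\nu$ given in \cite{FK}. If $C\neq S$ is a cluster with children $A$, then $P(A,S\setminus C)=0$, and (\ref{equi}) gives
\[
\frac1{T(C)}=\sum_A\mu_C(A)Q(A,S\setminus C)\ll\sum_A\frac{\mu_C(A)}{T(A)}\sim\frac1{\sum_A\lambda(A)T(A)}.
\]
So $T(A)\ll T(C)$, and all subclusters of a fast cluster are fast.

Now let $C$ be the smallest slow cluster containing $i$. If $C$ has no slow children, it is a block, and $\nu(i,\cdot)=\bar M_C$. Expanding $\bar M_C$ by (\ref{defM}) gives the product formula of \cite[Lemma 4.3]{FK}.

Otherwise, let $E$ be the union of the slow children of $C$. The remaining children are blocks, and one of them contains $i$. Realize each jump of $Z_n$ from $B$ by picking a point $y$ with probability $P(B,\{y\})$ and moving to $B(y)$. Since the children form an ergodic class, a point of $E$ is eventually picked. Let $\eta(i,\cdot)$ be the law of the first such point. By (\ref{defP}), this is the limiting hitting distribution of $E$ for the chain with rates $Q(A,A')$ and $Q(A,\{y\})$, where $A,A'$ are fast children and $y\in E$. The strong Markov property gives
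\[
\nu(i,\cdot)=\sum_{y\in E}\eta(i,y)\,\nu(y,\cdot).
\]
Jumps from a fast block stay within its parent, so $Z_n$ never leaves a slow cluster. Thus $\nu(y,\cdot)$ is concentrated on the child containing $y$, and we obtain \cite[Lemma 4.4]{FK}.

\medskip\noindent
{\bf (B)} The proof also covers discrete time \cite[Theorem 6.2]{FK}. Let the transition matrix be $\Pi=I+G$, with diagonal entries at least $c>0$, and let $t$ be an integer. With $p_k=\delta_i\Pi^k$, put
\[
m=\sum_{k\ge0}\frac{s^k}{(1+s)^{k+1}}\,p_{t+k},\qquad g=\sum_{k=0}^{t-1}p_k+sm.
\]
Then (\ref{kol}) holds, and only the relation $m-p_t\to0$ has to be checked.

The proof of Lemma~\ref{shift} gives $\Pi^{t+h}-\Pi^t\to0$ if $h\ll t$ is a multiple of $N!$. It also works for $h=1\ll t$, because a limit point of $\Pi$ has a positive diagonal, so that its powers converge. The triangle inequality extends this to all integer-valued $h\ll t$. Hence $p_{t+k}-p_t\to0$ uniformly in $0\le k\le bs$, for each fixed $b$. By Markov's inequality, the terms of $m$ with $k>bs$ have total weight at most $1/b$. Thus $m-p_t\to0$.

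\medskip\noindent
{\bf (C)} The same balance equation gives the limit at the critical time scales, a case treated in \cite{BGL}. Assume only that $\theta(C)=\lim t/T(C)\in[0,\infty]$ exists for every cluster, so that the slow clusters are those with $\theta(C)<\infty$. If $S$ is a block, nothing changes. Otherwise, for slow blocks $B,B'$, put
\[
L(B,B')=\theta(B)\Bigl(\sum_{B''}P(B,B'')H(B'',B')-\mathbf 1_{\{B=B'\}}\Bigr),
\]
where $B''$ runs over all the blocks. Let $y(u)$ and $y^0$ be the vectors, indexed by the slow blocks, with entries $p_{ut}(B)$ and $H(B(i),B)$.

Repeat the proof with $ut$ in place of $t$, for fixed $u\in(0,1]$. Only case (a) is affected: for slow $B$, (\ref{fl2}) now gives
\[
F(B,D)=\theta(B)P(B,D)\int_0^uy_B(v)\,dv+o(1).
\]
Solving (\ref{bal}) as before, we find that $w$ is bounded, that the masses of the fast blocks tend to zero, and that
\[
y(u)=y^0+\int_0^uy(v)L\,dv+R(u),\qquad R(u)\to0.
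\]
The other terms of this identity are bounded uniformly in $u$ and $\varepsilon$, and hence so is $R$. By variation of constants and dominated convergence,
\[
y(1)=y^0e^L+R(1)+\int_0^1R(v)Le^{(1-v)L}\,dv\to y^0e^L.
\]
By (\ref{red}), $\mathrm P_i(X^\varepsilon_{t(\varepsilon)}=j)$ tends to $(y^0e^L)_{B(j)}\,\bar M_{B(j)}(j)$ if $B(j)$ is slow, and to zero otherwise.

\end{document}
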